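\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DDer}{\mathbb{D}\mathrm{er}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\db}[1]{\{\!\!\{ #1 \}\!\!\}}
\newcommand{\Neck}{\mathfrak{n}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\title{Linear Double Poisson Cohomology\\ and the Identity Cochain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear double Poisson tensor on a free algebra makes the span $A$ of the
generators into an associative algebra. Pichereau and Van de Weyer showed that
the weight one part of the double Poisson cohomology is the Hochschild
cohomology of $A$. In this note, we derive their theorem by evaluating the
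Jacobi identity on one cochain, the identity map of $A$. The same three-line
argument also gives the associativity of $A$.
\end{abstract}

\section{Introduction}\label{intro}
The ground field has characteristic $0$ and is written $\CC$. Commutators and
derivations of graded algebras are understood in the graded sense, and $|u|$ is
the degree of a homogeneous element $u$.

Double Poisson brackets are due to Van den Bergh \cite{VdB}. They are defined
on associative algebras and give rise to ordinary Poisson brackets on
representation spaces. On a free algebra, such a bracket is encoded by a
noncommutative bivector $P$ whose Schouten bracket $\{P,P\}$ vanishes. The
operator $\{P,-\}$ is then a differential. Its cohomology $H_P^\bullet$ was
introduced in \cite{VdW,PV}, and has been extended to arbitrary double Poisson
algebras in \cite{FV}.

We recall these notions in Section \ref{prelims}. In Section \ref{cochains},
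we let multivector fields act on cochains. This action is used in Section
\ref{linear} to prove the main theorem of Pichereau and Van de Weyer
\cite[\S5]{PV}, together with their description of the linear double Poisson
tensors.

\begin{theorem*}[Thm.~\ref{main}, Section \ref{linear}]
Let $A=\CC x_1\oplus\dots\oplus\CC x_n$. Given constants $c_{ij}^k\in\CC$, put
$$P=\sum_{i,j,k}c_{ij}^k\,x_k\frac{\partial}{\partial x_i}
\frac{\partial}{\partial x_j},
\qquad x_i\cdot x_j=\sum_k c_{ij}^k\,x_k.$$
Then $P$ is a double Poisson tensor on $T_\CC A=\CC\langle x_1,\dots,x_n\rangle$
if and only if $(A,\cdot)$ is associative, and in that case
$$(H_P^\bullet(T_\CC A))_1\cong HH^\bullet(A).$$
The subscript selects the part of weight one, where each $x_i$ has weight one.
\end{theorem*}

The idea is as follows. A multivector field $F$ of weight one acts on cochains
by a derivation of the cup product, and $F$ can be recovered from its action on
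$\iota=\mathrm{id}_A$. The tensor $P$ sends $\iota$ to $-\iota\cup\iota$. By
the Jacobi identity, the action of $\{P,F\}$ on $\iota$ is therefore a sum of
three terms, and these make up the Hochschild differential.

Let us compare this with earlier work. The proof in \cite{PV} determines the
brackets of $P$ with both kinds of generators, expands $\{P,F\}$ for a basis
necklace $F$, rotates the resulting words into normal form, and compares the
outcome with the Hochschild differential written in structure constants.
Associativity comes from a separate expansion of $\{P,P\}$. A second route is
offered by the theory of pre-Calabi--Yau algebras, where the necklace bracket
is known to restrict to the Gerstenhaber bracket \cite{G} on cochains with one
output (see \cite{KTV}, and also \cite{IKV,Y}). To use it, one writes the
Schouten bracket of two necklaces as a signed sum of gluings, matches these
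with Gerstenhaber's insertions, and expresses the Hochschild differential as
the bracket with the product. The proof below never expands the bracket of two
necklaces and does not use the Gerstenhaber bracket. The only bracket it
evaluates is that of a word with the letter $\partial/\partial x_i$, and the
sign there does not depend on the word.

Our contribution is this shortcut, and the ideas behind it are classical.
Letting necklaces act by Hamiltonian derivations goes back to Kontsevich
\cite{K}. Regarding cochains as derivations of a free algebra is the dual form
of Stasheff's description \cite{S}. The identity map is the universal twisting
cochain, and Lemma \ref{twist} is the well-known expression of the Hochschild
differential as a twisted differential (see \cite{N}). In that language, our
computation is the linearization of the Maurer--Cartan equation. None of these
results is assumed: the proof uses only the basic rules for the Schouten
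bracket, which we state next.

\section{Double Poisson Cohomology of a Free Algebra}\label{prelims}
Let $B=T_\CC A$, and let $\DDer(B)$ be the space of derivations from $B$ to the
outer bimodule $B\otimes B$. Such a derivation is determined by its values on
the generators, and these values are arbitrary. Define
$\partial_i=\partial/\partial x_i$ by $\partial_i(x_j)=\delta_{ij}\,1\otimes1$.
For the inner bimodule structure on $\DDer(B)$ we have
$(u\partial_iv)(x_j)=\delta_{ij}\,v\otimes u$, so $\DDer(B)$ is the free
bimodule on the $\partial_i$. The algebra of noncommutative multivector fields
is therefore
$$T:=T_B\DDer(B)=\CC\langle x_1,\dots,x_n,\partial_1,\dots,\partial_n\rangle.$$
The \emph{degree} of a word is its number of letters $\partial_i$, and its
\emph{weight} is its number of letters $x_i$. Only the degree enters into
signs. We write $\Neck=T/[T,T]$ for the space of necklaces, and $\Neck_{p,k}$
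for its part of degree $p$ and weight $k$.

The double Schouten bracket $\db{-,-}:T\otimes T\to T\otimes T$ of
\cite[\S2.7, \S3.2, \S6]{VdB} is determined by the rules
\begin{gather}
\db{\partial_i,x_j}=\delta_{ij}\,1\otimes1,\qquad
\db{x_i,x_j}=\db{\partial_i,\partial_j}=0,\label{gen}\\
\db{u,vw}=\db{u,v}w+(-1)^{(|u|-1)|v|}\,v\db{u,w},\label{leib}\\
\db{u,v}=-(-1)^{(|u|-1)(|v|-1)}\db{v,u}^\circ,\label{skew}
\end{gather}
where (\ref{leib}) uses the outer bimodule structure and
$(s\otimes t)^\circ=(-1)^{|s||t|}\,t\otimes s$. Multiplying the two tensor
factors of $\db{u,v}$ gives the Schouten bracket $\{u,v\}\in T$. By these
rules, it lowers total degree and total weight by one, and
$$L_u:=\{u,-\}$$
is a derivation of $T$ of degree $|u|-1$. From \cite[\S2.4, \S2.7]{VdB} we know
that $L_u$ depends only on the class of $u$ in $\Neck$, and that the Jacobi
identity holds on $T$ in the form
\begin{equation}\label{jacobi}
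L_{\{u,v\}}=L_uL_v-(-1)^{(|u|-1)(|v|-1)}L_vL_u.
\end{equation}
The bracket descends to $\Neck$, and (\ref{jacobi}) is the reason why the
operator in the next definition has square zero.

\begin{defn}
An element $P\in\Neck$ of degree $2$ with $\{P,P\}=0$ in $\Neck$ is a
\emph{double Poisson tensor}. Its \emph{double Poisson cohomology}
$H_P^\bullet(B)$ is the cohomology of $\Neck$ for the differential
$d_P=\{P,-\}$.
\end{defn}

We call $P$ \emph{linear} if it has weight one. In that case $d_P$ preserves
the weight, and $(H_P^\bullet(B))_1$ is the cohomology of the subcomplex
$\Neck_{\bullet,1}$.

\section{NC Multivector Fields and Cochains}\label{cochains}
Let $C^p=\Hom(A^{\otimes p},A)$, and let $x_1^*,\dots,x_n^*$ be the dual basis
of $A^*$. We identify
$$C=\bigoplus_{p\geq0}C^p
=\CC\langle\partial_1,\dots,\partial_n\rangle\otimes A$$
by reading $\partial_{i_1}\cdots\partial_{i_p}\otimes a$ as the map
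$(a_1,\dots,a_p)\mapsto x_{i_1}^*(a_1)\cdots x_{i_p}^*(a_p)\,a$. The identity
map of $A$ becomes
$$\iota=\sum_i\partial_i\otimes x_i\in C^1.$$
If $F$ has weight one, then $L_F$ preserves the weight zero subalgebra
$\CC\langle\partial_1,\dots,\partial_n\rangle$ of $T$. We let $L_F$ act on $C$
through the first tensor factor only.

\begin{lemma}\label{bij}
For every $p\geq0$, the linear map
$$\psi:\Neck_{p,1}\to C^p,\qquad \psi(F)=-L_F\,\iota,$$
is bijective. For a word $w$ in the $\partial_i$, we have
$\psi(x_kw)=w\otimes x_k$.
\end{lemma}
\begin{proof}
By (\ref{gen}) and (\ref{leib}), $\db{\partial_i,x_kw}=\delta_{ik}\,1\otimes w$.
As $|\partial_i|=1$, rule (\ref{skew}) gives
$\{x_kw,\partial_i\}=-\delta_{ik}\,w$, which is the stated formula. The
necklaces $x_kw$ with $|w|=p$ span $\Neck_{p,1}$, and $\psi$ sends this family
to a basis of $C^p$.
\end{proof}

\section{Linear double Poisson tensors and Hochschild cohomology}\label{linear}
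Fix $P=\sum c_{ij}^k\,x_k\partial_i\partial_j$ and the product
$x_i\cdot x_j=\sum_kc_{ij}^k\,x_k$ on $A$. For the moment, the constants are
arbitrary. For $f\in C^p$, put
\begin{align*}
(bf)(a_0,\dots,a_p)={}&a_0\cdot f(a_1,\dots,a_p)
+\sum_{r=1}^p(-1)^rf(a_0,\dots,a_{r-1}\cdot a_r,\dots,a_p)\\
&-(-1)^pf(a_0,\dots,a_{p-1})\cdot a_p.
\end{align*}
When $A$ is associative, with or without a unit, $(C,b)$ is the Hochschild
complex and its cohomology is $HH^\bullet(A)$.

The cup product on $C$ is
$(w\otimes a)\cup(w'\otimes a')=ww'\otimes a\cdot a'$. For $F\in\Neck_{p,1}$,
the operator $L_F$ is a derivation of degree $p-1$ of this product, because it
is one on the first tensor factor. By Lemma \ref{bij}, we have
$\psi(P)=\sum\partial_i\partial_j\otimes x_i\cdot x_j=\iota\cup\iota$, that is,
\begin{equation}\label{mc}
L_P\,\iota=-\iota\cup\iota.
\end{equation}

\begin{lemma}\label{twist}
For $f\in C^p$, we have $bf=\iota\cup f+L_Pf-(-1)^pf\cup\iota$.
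\end{lemma}
\begin{proof}
The two cup products give the first and last terms of $bf$. By (\ref{mc}),
$L_P$ replaces the linear form $x_k^*$ by the bilinear form
$(a,a')\mapsto-x_k^*(a\cdot a')$. Being a derivation of degree one, it acts on
the $r$-th letter of a word with the sign $(-1)^{r-1}$. So $L_Pf$ is the sum
over $r$ in $bf$.
\end{proof}

We can now evaluate the Jacobi identity on $\iota$.

\begin{prop}\label{key}
For all $F\in\Neck_{p,1}$, we have $\psi(\{P,F\})=b\,\psi(F)$.
\end{prop}
\begin{proof}
Let $f=\psi(F)$, so that $L_F\,\iota=-f$. Using in turn (\ref{jacobi}),
(\ref{mc}) and the derivation property of $L_F$, we get
\begin{align*}
\psi(\{P,F\})&=-L_PL_F\,\iota-(-1)^{p}L_FL_P\,\iota\\
&=L_Pf+(-1)^pL_F(\iota\cup\iota)\\
&=L_Pf-(-1)^pf\cup\iota+\iota\cup f.
\end{align*}
By Lemma \ref{twist}, this is $bf$.
\end{proof}

\begin{theorem}\label{main}
The element $P$ is a double Poisson tensor if and only if $(A,\cdot)$ is
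associative. In that case, $\psi:(\Neck_{\bullet,1},d_P)\to(C,b)$ is an
isomorphism of complexes, whence
$$(H_P^p(T_\CC A))_1\cong HH^p(A)\qquad\text{for all }p\geq0.$$
\end{theorem}
\begin{proof}
Take $F=P$ in Proposition \ref{key}. Since $\psi(P)$ is the product of $A$, we
find
$$\psi(\{P,P\})(a_0,a_1,a_2)
=2\bigl(a_0\cdot(a_1\cdot a_2)-(a_0\cdot a_1)\cdot a_2\bigr).$$
As $\psi$ is injective, this proves the first claim. For the second, $\psi$ is
bijective by Lemma \ref{bij} and commutes with the differentials by
Proposition \ref{key}.
\end{proof}

\begin{remark}
By Lemma \ref{bij}, $\psi$ is the inverse of the map $\varphi$ that is defined
on a basis in \cite[\S5]{PV}. So we recover the same isomorphism of complexes.
\end{remark}

\section{An example on $\CC\langle x,y\rangle$}
We end with an illustration. Consider
$$P=x\,\partial_x\partial_x+y\,\partial_x\partial_y+y\,\partial_y\partial_x.$$
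Here $A$ is the algebra of dual numbers, with unit $x$ and $y\cdot y=0$. The
Hochschild cohomology of a unital algebra is computed by the subcomplex of
cochains that vanish whenever an argument is the unit \cite[\S1.5]{L}. Under
$\psi$, this subcomplex corresponds to the span of the necklaces
$x\,\partial_y^p$ and $y\,\partial_y^p$. Evaluating coboundaries on
$(y,\dots,y)$ gives
$$d_P(x\,\partial_y^p)=\bigl(1-(-1)^p\bigr)\,y\,\partial_y^{p+1},\qquad
d_P(y\,\partial_y^p)=0.$$
Hence $(H_P^0)_1$ has basis $x,y$. For $p\geq1$, the space $(H_P^p)_1$ is
one-dimensional. It is spanned by the class of $y\,\partial_y^p$ if $p$ is odd,
and by that of $x\,\partial_y^p$ if $p$ is even.

\begin{thebibliography}{99}

\bibitem{FV}
Maxime Fairon and Daniele Valeri.
\newblock Double Poisson (vertex) algebra cohomology.
\newblock arXiv:2509.21232, 2025.

\bibitem{G}
Murray Gerstenhaber.
\newblock The cohomology structure of an associative ring.
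\newblock {\em Ann. of Math. (2)}, 78:267--288, 1963.

\bibitem{IKV}
Natalia Iyudu, Maxim Kontsevich, and Yannis Vlassopoulos.
\newblock Pre-Calabi--Yau algebras and double Poisson brackets.
\newblock arXiv:1906.07134.

\bibitem{K}
Maxim Kontsevich.
\newblock Formal (non)commutative symplectic geometry.
\newblock In {\em The Gelfand Mathematical Seminars, 1990--1992}, pages
173--187. Birkh\"auser, Boston, 1993.

\bibitem{KTV}
Maxim Kontsevich, Alex Takeda, and Yiannis Vlassopoulos.
\newblock Pre-Calabi--Yau algebras and topological quantum field theories.
\newblock arXiv:2112.14667.

\bibitem{L}
Jean-Louis Loday.
\newblock {\em Cyclic Homology}.
\newblock Springer, Berlin, 1992.

\bibitem{N}
Cris Negron.
\newblock The cup product on Hochschild cohomology via twisting cochains and
applications to Koszul rings.
\newblock arXiv:1304.0527.

\bibitem{PV}
Anne Pichereau and Geert Van~de Weyer.
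\newblock Double Poisson cohomology of path algebras of quivers.
\newblock {\em J. Algebra}, 319(5):2166--2208, 2008. arXiv:math/0701837.

\bibitem{S}
Jim Stasheff.
\newblock The intrinsic bracket on the deformation complex of an associative
algebra.
\newblock {\em J. Pure Appl. Algebra}, 89:231--235, 1993.

\bibitem{VdW}
Geert Van~de Weyer.
\newblock Double Poisson structures on finite dimensional semi-simple algebras.
\newblock arXiv:math/0603533.

\bibitem{VdB}
Michel Van~den Bergh.
\newblock Double Poisson algebras.
\newblock {\em Trans. Amer. Math. Soc.}, 360:5711--5769, 2008.
arXiv:math/0410528.

\bibitem{Y}
Wai-Kit Yeung.
\newblock Pre-Calabi--Yau structures and moduli of representations.
\newblock arXiv:1802.05398.

\end{thebibliography}
\end{document}
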